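# Classical simulation of random circuit sampling with weak non-unital noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we give a polynomial-time classical algorithm for sampling from random quantum circuits with non-unital noise at a constant rate. The algorithm works on lattices of any fixed dimension, for every non-unitary single-qubit channel whose bias is below a constant, and at every depth beyond a constant multiple of the inverse noise rate. The degree of the polynomial does not depend on the noise rate. In particular, all sufficiently weak amplitude damping is covered, whereas the best previous result for fixed damping in two dimensions required a decay probability of at least 0.929. Finally, we prove that these circuits have exponentially decaying conditional mutual information and logarithmic effective depth.

## 1 Introduction

Since the *Sycamore* experiment of Oct 2019 [1], noise has been a principal resource for classical attacks on random circuit sampling. The theory is well developed for depolarizing noise, but real qubits also relax, and relaxation is non-unital. LaRose's history of quantum advantage [2], following Fefferman *et al.* [3], lists efficient sampling under constant-rate non-unital noise as an open problem. Our aim is to solve this problem for weak noise on lattices.

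We use the strict meaning of simulation: the joint distribution of all output bits must be reproduced to small total variation distance, on average over the random gates. Matching a benchmark such as the cross entropy is not enough. The result is asymptotic, and it does not change the status of any experiment listed in [2].

Table 1 places the result among earlier algorithms, and Sec. 2 states it and discusses this history. Sec. 3 proves a locality estimate for noisy random circuits, and Sec. 4 turns the estimate into a sampler. Sec. 5 derives two consequences for the output distribution.

| Date | Noise | Gates | Main condition | Runtime | Ref. |
|---|---|---|---|---|---|
| Nov 2022 | Depolarizing | Random | Anticoncentration | Polynomial | [4] |
| Oct 2025 | General | Random | Decay of conditional mutual information is assumed | Quasipolynomial | [5] |
| Oct 2026 | Depolarizing | Arbitrary | $d\gtrsim\gamma^{-1}\log\gamma^{-1}$ | Polynomial | [6] |
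| Dec 2026 | Non-unital | Arbitrary | Noise is close to a reset | Quasipolynomial | [7] |
| Dec 2026 | General | Random | $\beta^2=O(\log n/n)$, and $d,\ nd\nu\gtrsim\log n$ | Polynomial | [8] |
| Dec 2026 | Amplitude damping | Random | $\gamma\ge0.929$ | Polynomial | [8] |
| Dec 2026 | General | Random | $\beta\le\beta_0$ and $\nu d\ge C_0$ | Polynomial | Theorem 1 |

**Table 1.** Classical samplers for noisy circuits on a two-dimensional lattice, in chronological order. Here $n$ is the number of qubits, $d$ is the depth, and $\gamma$ is the noise rate. The bias $\beta$ and dissipation $\nu$ are defined in Eq. (1), and $\beta_0,C_0$ are constants.

## 2 Random circuit sampling with non-unital noise

**Terminology.** Fix integers $D,r\ge1$. The qubits form a set $V\subset\mathbb Z^D$ of size $n$, and distances are measured in the $\ell_\infty$ norm. Each of $d$ *layers* partitions $V$ into single qubits and pairs at distance at most $r$. These partitions are fixed but otherwise arbitrary. Every part receives an independent gate drawn from the Haar measure, or from any exact unitary 2-design. A channel $\mathcal N$ then acts on every qubit.

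The input is $|0^n\rangle$, and all qubits are finally measured in the computational basis. We write $U$ for the list of gates and $p_U(z)$ for the output distribution.

The channel acts on Bloch vectors as $\mathbf w\mapsto A\mathbf w+\mathbf t$. Following [8], its *dissipation* and *bias* are

$$\nu:=1-\tfrac13\operatorname{Tr}A^{\mathsf T}A,\qquad \beta:=|\mathbf t|. \tag{1}$$

The channel is non-unitary when $\nu>0$ and non-unital when $\beta>0$. Every channel satisfies

$$\beta^2\le\nu\le1,\qquad \beta\le3\nu. \tag{2}$$

The first bound follows by averaging $|A\mathbf w+\mathbf t|^2\le1$ over unit vectors. For the second, let $\varsigma$ be the smallest singular value of $A$. The image of the Bloch ball contains the ball of radius $\varsigma$ around $\mathbf t$. Since no singular value exceeds one, $\beta\le1-\varsigma\le1-\varsigma^2\le3\nu$.

### 2.1 Description of the result

**Theorem 1.** *There are constants $\beta_0,C_0>0$, depending only on $D$ and $r$, with the following property. Suppose that*

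$$\beta\le\beta_0\qquad\text{and}\qquad \nu d\ge C_0. \tag{3}$$

*Then a classical algorithm, given $U$, $\mathcal N$ and $\epsilon\in(0,1)$, samples from a distribution $q_U$ with*

$$\mathbb E_U\,\mathrm{TV}(p_U,q_U)\le\epsilon .$$

*Its runtime is bounded by a polynomial in $n$, $d$ and $1/\epsilon$ which depends only on $D$ and $r$.*

By Markov's inequality, running the algorithm with error parameter $\epsilon\delta$ gives error at most $\epsilon$ on all but a fraction $\delta$ of circuits. Amplitude damping with decay probability $\gamma$ has $\beta=\gamma$ and $\nu=(4\gamma-\gamma^2)/3\ge\gamma$. It is therefore covered whenever $0<\gamma\le\beta_0$ and $d\ge C_0/\gamma$.

**Theorem 2.** *Assume (3).*

*(a) There is a constant $L$, depending only on $D$ and $r$, such that for all disjoint $X,Y,W\subseteq V$ with $X$ and $W$ at distance at least $\ell$,*

$$\mathbb E_U\, I(z_X:z_W\mid z_Y)\le6\,|X|\,2^{-\ell/(4L)} .$$

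*(b) For $1\le\tau\le d$, let $p_U^{(\tau)}$ be the output distribution of the last $\tau$ layers applied to the maximally mixed state. Then*

$$\mathbb E_U\,\mathrm{TV}\big(p_U,p_U^{(\tau)}\big)\le n\,e^{-\nu(\tau-1)/8}.$$

### 2.2 The status of classical simulation prior to this work

In Nov 2022, Aharonov *et al.* [4], building on Gao and Duan [9], gave a polynomial-time sampler for random circuits with depolarizing noise. Their algorithm truncates a sum over Pauli paths, and its analysis needs anticoncentration.

In Jun 2023, Fefferman *et al.* [3] showed that anticoncentration fails under amplitude damping: at every depth, $2^n\,\mathbb E\sum_zp_U(z)^2\ge(1+\gamma^2)^n$. Later work showed how to estimate expectation values under such noise [10, 11], but did not give a sampler.

In Oct 2025, Lee *et al.* [5] showed that exponential decay of conditional mutual information would give a quasipolynomial-time sampler for $D\ge2$. They supported this decay numerically and conjectured that the effective depth is logarithmic.

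In Oct 2026, Nelson *et al.* [6] gave a polynomial-time sampler for arbitrary lattice circuits with depolarizing noise beyond a constant depth. They use a convergent cluster expansion, and the degree of their polynomial grows as the noise weakens. They list non-unital noise as an open direction.

In Dec 2026, Pu *et al.* [7] treated noise close to a reset in any dimension, and random circuits with $\gamma\ge0.60$ in one dimension. They asked whether random gates also help in higher dimensions.

Later that month, Go *et al.* [8] obtained the strongest results known to us. They solved the one-dimensional case for every fixed non-unitary channel. In two dimensions, and for certain nonlocal architectures, they gave polynomial-time samplers when $n\beta^2=O(\log n)$ and when the noise is very strong. The first condition excludes every fixed non-unital channel at large $n$. For amplitude damping on the square grid, the second requires $\gamma\ge0.929$.

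### 2.3 Significance of the result and origin of the methods

On lattices with $\nu d\ge C_0$, Theorem 1 raises the tolerable bias from $O(\sqrt{\log n/n})$ to a constant. At fixed noise it also lowers the required depth from logarithmic to constant. Theorem 2 establishes, in the same regime, the decay assumed in [5] and the effective depth conjectured there. Some assumption on the gates is to be expected, because specially designed local circuits can use weak non-unital noise to compute fault tolerantly [12, 13].

The obstacle at constant bias is that global second moments grow exponentially with $n$. We therefore use second moments only locally, expanding the output distribution in weights attached to connected regions. These weights are signed, and we control them only in mean square, so the usual convergence criteria for cluster expansions do not apply. Instead, we show that any bounded solution of a small system of linear inequalities gives the right conditional probability for the next bit. Such a solution exists with high probability because erasing part of a circuit leaves a valid circuit.

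Several ingredients come from earlier work:

- Orthogonality of Pauli paths is from [4, 9]. Expansions over lattice blocks are used in [6], and paths are grouped by the qubits they visit in [8].
- The processes in Sec. 3.3 adapt the second-moment Markov chains of [14, 15].
- Eq. (9) is a Kirkwood–Salsburg equation for a polymer model [16].
- Computing marginals by linear programming is due to Moitra [17]; see also [18]. Those programs encode couplings of nonnegative measures. Our argument for signed weights uses a two-copy cancellation in the spirit of disagreement percolation [19].

## 3 Locality of noisy random circuits

### 3.1 Background on Pauli paths

The operator $\mathcal N^\dagger(|0\rangle\langle0|)$ is diagonal in some basis. Hence the last noise channel and measurement on qubit $i$ amount to a fixed rotation, a computational basis measurement with outcome $x_i$, and a classical channel $x_i\to z_i$. We absorb the rotations into the last gates, which remain 2-designs.

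We use two probability measures on $(U,x,z)$. The measure $\mathbb P$ describes the experiment. Under $\mathbb Q$, the gates and classical channels are the same, but $x$ is uniform and independent of $U$. We write $\|\cdot\|$ for the $L^2(\mathbb Q)$ norm.

For a channel $\mathcal E$ on $k$ qubits and Pauli strings $\sigma,\sigma'$, let $\mathcal E(\sigma'|\sigma):=2^{-k}\operatorname{Tr}[\sigma'\mathcal E(\sigma)]$. A *Pauli path* $s$ assigns strings $s_j^-$ and $s_j^+$ to the inputs and outputs of the $j$th gate layer $\mathcal U_j$, with $s_1^-,s_d^+\in\{I,Z\}^V$. Expanding the state in the Pauli basis gives

$$\frac{d\mathbb P}{d\mathbb Q}=\sum_sc(s)\,\langle x|s_d^+|x\rangle,\qquad c(s):=\prod_{j=1}^d\mathcal U_j(s_j^+|s_j^-)\prod_{j=1}^{d-1}\mathcal N^{\otimes n}(s_{j+1}^-|s_j^+). \tag{4}$$

For a gate on $k$ qubits, the entry with two identity arguments is one, and entries with exactly one identity argument vanish. By the 2-design property and Schur orthogonality, the other entries are uncorrelated, with mean zero and variance $1/(4^k-1)$. Since the gates are independent, distinct terms in (4) are orthogonal in $L^2(\mathbb Q)$.

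### 3.2 Grouping paths by blocks

Divide $\mathbb Z^D$ into cubes of side $L\ge r$, and let $\mathcal B$ be the set of cubes that meet $V$. We call these *blocks*. Two blocks are adjacent if their indices differ by at most one in every coordinate.

For $S\subseteq\mathcal B$, let $\overline S$ consist of $S$ and all adjacent blocks. With $\Delta:=3^D$ we have $|\overline S|\le\Delta|S|$. We use the standard fact that, in a graph of degree at most $\Delta$, each vertex lies in at most $(e\Delta)^k$ connected sets of size $k$ [20].

A path *visits* a qubit if it ever has a non-identity label there. Let $f_S$ be the sum of the terms in (4) whose set of visited blocks is exactly $S$, and put

$$\Xi_\Lambda:=\sum_{S\subseteq\Lambda}f_S .$$

Thus $\Xi_{\mathcal B}=d\mathbb P/d\mathbb Q$. A random variable is *$S$-local* if it depends only on the gates touching $S$ and the bits in $S$. In particular, $f_S$ is $S$-local.

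**Lemma 3.**

*(a) $f_\emptyset=1$, and $f_{S\cup T}=f_Sf_T$ whenever $T\cap\overline S=\emptyset$.*

*(b) $\Xi_\Lambda\ge0$ and $\mathbb E_{\mathbb Q}\,\Xi_\Lambda=1$.*

*(c) If $g$ is bounded and $S$-local, then $\mathbb E_{\mathbb Q}[g\,\Xi_\Lambda]=\mathbb E_{\mathbb Q}[g\,\Xi_{\Lambda\cap\overline S}]$.*

*Proof.* (a) No gate touches both $S$ and $T$. A path on $S\cup T$ therefore splits uniquely into a path on $S$ and a path on $T$, and their terms multiply.

(b) Completely depolarize every qubit outside $\Lambda$ before and after each gate layer. This removes exactly the paths that leave $\Lambda$. Hence $2^{-n}\Xi_\Lambda$ is the distribution of $x$ in the modified circuit.

(c) A path that leaves $\overline S$ has a non-identity label on a gate which does not touch $S$. The factor from this gate has mean zero, and it is independent of $g$ and of all other factors. ∎

### 3.3 Two estimates for second moments

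Call a gate input or output *occupied* if its label is not the identity. The *history* $\eta$ of a path is its pattern of occupation. Let $w(\eta)$ be the sum of $\mathbb E\,c(s)^2$ over paths with history $\eta$. By orthogonality, $\|f_S\|^2$ is the total weight of histories whose set of visited blocks is $S$.

Reading backward in time, $w(\eta)$ is a product of the following factors.

- A gate or noise channel with empty output has empty input, with factor one. A single-qubit gate preserves occupation, with factor one.
- A two-qubit gate with nonempty output has input $10$, $01$ or $11$, with factor $1/5$, $1/5$ or $3/5$.
- A noise channel with occupied output has either occupied input, with factor $\lambda:=1-\nu$, or empty input, with factor $b:=\beta^2/3$. We call these a *pass* and a *source*.
- Each occupied input of the circuit has factor $1/3$.

To check these rules, sum over the Pauli labels. A pass gives $\operatorname{Tr}A^{\mathsf T}A=3\lambda$, a source gives $\beta^2=3b$, and an occupied circuit input gives $1=3\cdot\frac13$. Move each factor of three to the next gate, where it multiplies $1/(4^k-1)$.

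Let $F(\eta)$ be the set of visited qubits, and let $R(\eta)$ be the set occupied after the last gates. Let $\mathrm{src}(\eta)$ and $\mathrm{pass}(\eta)$ count sources and passes. For $\theta\ge1$, define

$$\Pi(\eta):=3^{|R(\eta)|}\,\theta^{\mathrm{src}(\eta)}\,e^{\nu\,\mathrm{pass}(\eta)/2}.$$

The first estimate limits the weight of histories with many occupied outputs, sources or passes.

**Lemma 4.** *If $\nu>0$ and $\theta\beta\le1/2$, then for every $W\subseteq V$,*

$$\sum_{\eta:\,F(\eta)\subseteq W}w(\eta)\,\Pi(\eta)\le\exp\!\Big[|W|\big(6\theta\beta+e^{-\nu(d-1)/2}\big)\Big].$$

*Proof.* The last two factors of $\Pi$ replace $\lambda$ and $b$ by

$$\lambda':=\lambda e^{\nu/2}\le1-\nu/2,\qquad b':=\theta b\le\theta\beta\nu\le\nu/2,$$

where we used (2). Since $\lambda'+b'\le1$, we can define a random set $\xi$ of qubits which evolves forward in time as follows.

- Initially, each qubit of $W$ is in $\xi$ independently with probability $1/3$.
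- At a two-qubit gate, select the first qubit, the second, or both, with probabilities $1/5,1/5,3/5$. If every selected qubit is in $\xi$, put both qubits in $\xi$. Otherwise remove both.
- After a noise channel, its qubit is in $\xi$ with probability $b'+\lambda'$ if it was in $\xi$ before, and with probability $b'$ if it was not.
- After every operation, replace $\xi$ by $\xi\cap W$.

The numbers $\Pr(R\subseteq\xi)$ start at $3^{-|R|}$ for $R\subseteq W$, and they always vanish for $R\not\subseteq W$. For $R\subseteq W$, a two-qubit gate meeting $R$ replaces the part of $R$ on that gate by the selected qubits. Noise on $i\in R$ gives $\lambda'\Pr(R\subseteq\xi)+b'\Pr(R\setminus\{i\}\subseteq\xi)$.

These are the recursions for the modified weight of histories which stay in $W$ and end at $R$. The sum in the lemma therefore equals $\sum_R3^{|R|}\Pr(R\subseteq\xi)=\mathbb E\,4^{|\xi|}$, evaluated after the last gates.

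For $0\le h\le3$, a gate cannot increase $\mathbb E(1+h)^{|\xi|}$. Indeed, it changes $\xi$ only if exactly one of its qubits is in $\xi$, and

$$\tfrac45+\tfrac15(1+h)^2\le1+h .$$

Now let a noise layer take $\xi$ to $\xi'$. For $\xi_i\in\{0,1\}$ we have $1+h(b'+\lambda'\xi_i)\le e^{hb'}(1+\lambda'h)^{\xi_i}$, so

$$\mathbb E(1+h)^{|\xi'|}\le e^{hb'|W|}\,\mathbb E(1+\lambda'h)^{|\xi|}.$$

Start with $h=3$ and work backward through the $d-1$ noise layers. This gives

$$\mathbb E\,4^{|\xi|}\le\exp\!\Big[\frac{3b'|W|}{1-\lambda'}\Big]\big(1+(\lambda')^{d-1}\big)^{|W|}.$$

The bounds on $b'$ and $\lambda'$ finish the proof. ∎

The second estimate says that visiting new qubits is costly, at a rate that does not depend on the noise.

**Lemma 5.** *For every $R\subseteq V$,*

$$\sum_{\eta:\,R(\eta)=R}w(\eta)\,(3/2)^{|F(\eta)|}\le1 .$$

*Proof.* List the gates and single-qubit noise channels in time order. For $\zeta\subseteq V$, let $\pi_\zeta$ be the law of a random subset of $\zeta$ which contains each element independently with probability $3/4$. Define

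$$\Phi_j(\zeta):=\sum_\eta\pi_\zeta(\eta_j)\,w(\eta)\,(3/2)^{|F(\eta)\setminus\zeta|}.$$

Here $\eta$ ranges over histories of the first $j$ operations, and $\eta_j$ is the last occupied set. We claim that $\Phi_j(\zeta)\le2^{-|\zeta|}$. For $j=0$ this holds with equality, since $\frac14+\frac34\cdot\frac13=\frac12$.

The backward rule for operation $j$ sends $\pi_\zeta$ to a combination $\sum_{\zeta'}\kappa_{\zeta'}\pi_{\zeta'}$ with nonnegative coefficients. There are three cases.

- A gate on $\{i,i'\}$ with $i\in\zeta$ and $i'\notin\zeta$ gives $\frac45\pi_{\zeta\cup\{i'\}}+\frac15\pi_{\zeta\setminus\{i\}}$. Both sides assign masses $\frac14,\frac3{20},\frac3{20},\frac9{20}$ to $00,10,01,11$.
- Noise on $i\in\zeta$ gives $\lambda\pi_\zeta+\frac14(\nu+\beta^2)\pi_{\zeta\setminus\{i\}}$.
- Every other operation preserves $\pi_\zeta$.

Since $\eta_j\subseteq\zeta$, the last occupied set adds nothing to $F(\eta)\setminus\zeta$. Also $|F\setminus\zeta|\le|F\setminus\zeta'|+|\zeta'\setminus\zeta|$ for any set $F$. Hence

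$$\Phi_j(\zeta)\le\sum_{\zeta'}\kappa_{\zeta'}\,(3/2)^{|\zeta'\setminus\zeta|}\,\Phi_{j-1}(\zeta').$$

By induction, $2^{|\zeta|}\Phi_j(\zeta)$ is at most $\frac45\cdot\frac32\cdot\frac12+\frac15\cdot2=1$ in the first case. In the second it is at most $\lambda+\frac12(\nu+\beta^2)\le1$, by (2). This proves the claim.

Finally, take $\zeta=R$ after the last gate and keep only histories ending at $R$. They contribute $(3/4)^{|R|}(2/3)^{|R|}=2^{-|R|}$ times the sum in the lemma. ∎

### 3.4 Decay of the block weights

**Proposition 6.** *For every $\alpha\in(0,1)$ there are $L,\beta_0,C_0$, depending only on $\alpha$, $D$ and $r$, such that (3) implies $\|f_S\|\le\alpha^{|S|}$ for all $S\subseteq\mathcal B$.*

*Proof.* Put $\omega:=\ln(2e/\alpha^2)$ and $\theta:=e^{3\Delta\omega}$. Choose an integer $L\ge r$ so large that

$$e\,L^{D\omega}\,(2/3)^{L/(3\Delta r)}\le\alpha^2/2, \tag{5}$$

and set

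$$\beta_0:=\frac1{12\theta L^D},\qquad C_0:=1+2\ln(2\theta L^D).$$

Then (3) gives $e^{\nu(d-1)/2}\ge2\theta L^D$.

Let $|S|=k\ge1$ and let $W$ be the set of qubits in $S$, so that $|W|\le L^Dk$. Lemma 4 gives

$$\sum_{\eta:\,F(\eta)\subseteq W}w(\eta)\,\Pi(\eta)\le e^{k}. \tag{6}$$

Thus histories with $\Pi\ge e^{\omega k}$ contribute at most $(\alpha^2/2)^k$ to $\|f_S\|^2$. Every other history satisfies

$$|R(\eta)|<\omega k,\qquad \mathrm{src}(\eta)<\frac k{3\Delta},\qquad \mathrm{pass}(\eta)<\frac{(d-1)k}{3\Delta}. \tag{7}$$

Consider a history of positive weight which satisfies (7) and visits every block of $S$. A gate has an occupied input exactly when it has an occupied output, and noise cannot empty an occupied qubit. So every occupied location lies on a *line* of consecutive occupied locations, which starts at a source or at the circuit input and ends at the output. Each step of a line moves a distance at most $r$.

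Select at least $k/\Delta$ blocks of $S$ whose indices agree modulo three in every coordinate. Their neighborhoods $\overline{\{u\}}$ are disjoint. Choose one line through each selected block $u$. There are three possibilities.

1. The line stays in $\overline{\{u\}}$ and starts at a source.
2. The line stays in $\overline{\{u\}}$ and starts at the circuit input. It then has $d-1$ passes in $\overline{\{u\}}$.
3. The line leaves $\overline{\{u\}}$. It then covers a distance greater than $L$, so it visits at least $L/r$ distinct qubits of $\overline{\{u\}}$.

By (7), each of the first two possibilities occurs fewer than $k/(3\Delta)$ times. The third therefore occurs at least $k/(3\Delta)$ times, and $|F(\eta)|\ge kL/(3\Delta r)$.

For each fixed $R$, Lemma 5 bounds the weight of these histories by $(2/3)^{kL/(3\Delta r)}$. The number of sets $R\subseteq W$ with $|R|<\omega k$ is at most

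$$L^{D\omega k}\sum_{R\subseteq W}L^{-D|R|}\le\big(eL^{D\omega}\big)^k .$$

By (5), these histories also contribute at most $(\alpha^2/2)^k$. Hence $\|f_S\|^2\le2(\alpha^2/2)^k\le\alpha^{2k}$. ∎

## 4 A classical sampler from linear programming

We now fix the constants

$$\Gamma:=(11\Delta)^{\Delta+1},\qquad a:=(20\Gamma^2)^{-5\Delta},\qquad \alpha:=\frac a{e\Delta}.$$

They depend only on $D$. Take $L,\beta_0,C_0$ from Proposition 6 for this $\alpha$, and assume (3). From here on, $K$ and $K_0$ denote connected sets of blocks.

### 4.1 Description of the algorithm

Fix $Y\subseteq V$ and a qubit $i\notin Y$, and let $v$ be the block containing $i$. The basic task is to estimate

$$\mu:=\mathbb P(z_i=1\mid U,z_Y).$$

Let $\bar z:=\mathbb E_{\mathbb Q}z_i$, and define

$$\varphi_S:=\mathbb E_{\mathbb Q}[f_S\mid U,z_Y],\qquad \psi_S:=\mathbb E_{\mathbb Q}[(z_i-\bar z)f_S\mid U,z_Y],\qquad \Omega_\Lambda:=\sum_{S\subseteq\Lambda}\varphi_S .$$

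Both $\varphi_S$ and $\psi_S$ have norm at most $\alpha^{|S|}$. Under $\mathbb Q$, the bits of different qubits remain independent given $(U,z_Y)$. Consequently $\varphi_S$ and $\psi_S$ are $S$-local, and $\psi_S=0$ unless $v\in S$. If $T\cap\overline S=\emptyset$, then $\varphi_{S\cup T}=\varphi_S\varphi_T$, and also $\psi_{S\cup T}=\psi_S\varphi_T$ when $v\in S$.

By Lemma 3(b), $\Omega_\Lambda\ge0$. The variable $\Omega_{\mathcal B}$ is the density of $\mathbb P$ with respect to $\mathbb Q$ on $(U,z_Y)$, so it is positive $\mathbb P$-almost surely. Put

$$\rho(S):=\Omega_{\mathcal B\setminus S}/\Omega_{\mathcal B}.$$

Bayes' rule gives $\mu-\bar z=\sum_S\psi_S/\Omega_{\mathcal B}$. Sorting the sets $S$ by the connected component containing $v$, we obtain

$$\mu=\bar z+\sum_{K\ni v}\psi_K\,\rho(\overline K). \tag{8}$$

In the same way, for any set $S$ and block $u\notin S$,

$$\rho(S)=\rho(S\cup\{u\})+\sum_{K\ni u,\ K\cap S=\emptyset}\varphi_K\,\rho(S\cup\overline K). \tag{9}$$

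We truncate these equations at an integer $m\ge1$. Let $\mathcal F_k$ be the family of all subsets of connected sets that contain $v$ and have at most $k$ blocks. Then $|\mathcal F_k|\le\sum_{j=1}^k(2e\Delta)^j\le(11\Delta)^k$. Put $\mathcal F:=\mathcal F_{(\Delta+1)m}$, so that $|\mathcal F|\le\Gamma^m$.

Call $(S,u)$ *admissible* if $u\notin S$ and $S\cup\{u\}\in\mathcal F_m$. There are at most $m|\mathcal F_m|\le\Gamma^m$ admissible pairs. For such a pair and a function $y:\mathcal F\to\mathbb R$, define

$$\mathrm{Res}_{S,u}(y):=y(S)-y(S\cup\{u\})-\sum_{\substack{K\ni u,\ K\cap S=\emptyset\\ |K|\le m}}\varphi_K\,y(S\cup\overline K),$$

$$M(y):=\bar z+\sum_{K\ni v,\ |K|\le m}\psi_K\,y(\overline K).$$

Every argument of $y$ here belongs to $\mathcal F$.

Let $\Theta:=(10\Gamma)^m$. The algorithm looks for a solution of the linear program

$$y(\emptyset)=1,\qquad 0\le y\le\Theta,\qquad |\mathrm{Res}_{S,u}(y)|\le2\Theta a^m\ \text{ for all admissible }(S,u). \tag{10}$$

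If there is one, it returns $\hat\mu:=M(y)$, clipped to $[0,1]$. Otherwise it returns $\hat\mu:=1/2$. To produce a sample, the algorithm goes through the qubits in order and sets $z_i=1$ with probability $\hat\mu$, taking $Y$ to be the qubits already sampled.

### 4.2 Feasibility of the linear program

**Lemma 7.** *With $\mathbb P$-probability at least $1-2^{-m}$, the following bounds hold for all $S\in\mathcal F$ and all admissible pairs:*

$$\rho(S)\le\Theta,\qquad |\varphi_S|,\,|\psi_S|\le\Theta a^{|S|},\qquad |\mathrm{Res}_{S,u}(\rho)|,\ |\mu-M(\rho)|\le\Theta a^m. \tag{11}$$

*Proof.* We bound the mean of each quantity. First, the density cancels the denominator of $\rho$, so

$$\mathbb E_{\mathbb P}\,\rho(S)\le\mathbb E_{\mathbb Q}\,\Omega_{\mathcal B\setminus S}=1.$$

Second, orthogonality and Proposition 6 give $\|\Xi_{\overline S}\|^2\le(1+\alpha^2)^{\Delta|S|}$. By Lemma 3(c) and the Cauchy–Schwarz inequality,

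$$\mathbb E_{\mathbb P}|\varphi_S|=\mathbb E_{\mathbb Q}\big[|\varphi_S|\,\Xi_{\overline S}\big]\le\alpha^{|S|}(1+\alpha^2)^{\Delta|S|/2}\le a^{|S|}.$$

Third, Lemma 3(c) also gives

$$\mathbb E_{\mathbb P}\big[|\varphi_K|\,\rho(S\cup\overline K)\big]\le\mathbb E_{\mathbb Q}\big[|\varphi_K|\,\Xi_{\mathcal B\setminus(S\cup\overline K)}\big]=\mathbb E_{\mathbb Q}|\varphi_K|\le\alpha^{|K|}.$$

The last two bounds hold equally for $\psi$. By (8) and (9), the quantities $\mu-M(\rho)$ and $\mathrm{Res}_{S,u}(\rho)$ consist of the terms with $|K|>m$. Each therefore has mean absolute value at most $\sum_{k>m}(e\Delta\alpha)^k\le a^m$.

By Markov's inequality, each condition in (11) fails with probability at most $1/\Theta$. There are at most $5\Gamma^m$ conditions, and $5\Gamma^m/\Theta\le2^{-m}$. ∎

In particular, $\rho$ solves (10) whenever (11) holds.

### 4.3 Accuracy of every solution

The program may have other solutions. We show next that they all give nearly the same answer. The tolerance is slightly larger than in (10) to allow for rounding.

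**Lemma 8.** *Suppose that (11) holds. Let $y:\mathcal F\to[0,\Theta]$ satisfy $y(\emptyset)=1$ and $|\mathrm{Res}_{S,u}(y)|\le3\Theta a^m$ for all admissible pairs. Then $|M(y)-\mu|\le2^{-m-1}$.*

*Proof.* For $S,T\in\mathcal F$, define

$$[S,T]:=y(S)\rho(T)-\rho(S)y(T).$$

Then $[S,S]=0$ and $|[S,T]|\le\Theta^2$. Since $y(\emptyset)=\rho(\emptyset)=1$,

$$M(y)-M(\rho)=\sum_{K_0\ni v,\ |K_0|\le m}\psi_{K_0}\,[\overline{K_0},\emptyset]. \tag{12}$$

If $(S,u)$ is admissible, then

$$[S,T]=[S\cup\{u\},T]+\sum_{\substack{K\ni u,\ K\cap S=\emptyset\\ |K|\le m}}\varphi_K\,[S\cup\overline K,T]+\mathrm{err}. \tag{13}$$

The error is $\mathrm{Res}_{S,u}(y)\rho(T)-\mathrm{Res}_{S,u}(\rho)y(T)$, so $|\mathrm{err}|\le4\Theta^2a^m$. By antisymmetry, the second argument can be expanded in the same way.

*The expansion.* We apply (13) repeatedly until the two arguments agree or their union is large. Each term carries a label $(K_0,G,H,S,T)$ and has the value $\psi_{K_0}\varphi_G\varphi_H\,[S,T]$. The terms in (12) have labels $(K_0,\emptyset,\emptyset,\overline{K_0},\emptyset)$.

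A term is *final* if $S=T$ or $|S\cup T|>m$. Otherwise, let $u$ be the first block, in a fixed order, that lies in exactly one of $S$ and $T$. If $u\in T\setminus S$, use (13) to replace the term by terms with labels

$$(K_0,\,G,\,H,\,S\cup\{u\},\,T)\qquad\text{and}\qquad(K_0,\,G\cup K,\,H,\,S\cup\overline K,\,T).$$

If $u\in S\setminus T$, update $H$ and $T$ in the corresponding way. The process ends because $|S|+|T|$ strictly increases.

By induction, every label satisfies

$$\overline G\subseteq S,\qquad\overline H\subseteq T,\qquad S\cup T=\overline{K_0\cup G\cup H}. \tag{14}$$

Moreover, $S\cup T$ is connected, contains $v$, and has at most $(\Delta+1)m$ blocks. Indeed, a step is taken only when $|S\cup T|\le m$, and the added set $\overline K$ is connected, contains $u\in S\cup T$, and has at most $\Delta m$ blocks.

It follows that every pair used is admissible and that all five sets in a label belong to $\mathcal F$. The stated values are also correct: $K\cap S=\emptyset$ implies $K\cap\overline G=\emptyset$, so $\varphi_G\varphi_K=\varphi_{G\cup K}$.

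*The number of terms.* A label determines the sequence of steps which produced it. To see this, replay the process from $K_0$ and consider a step with $u\in T\setminus S$. If a set $K$ was added, then $K$ is the connected component of $u$ in every later value of $G$. If only $u$ was added to $S$, then $u$ never belongs to $G$. The same reasoning applies to $H$, and the value of $|S|+|T|$ says when to stop. Hence there are at most $|\mathcal F|^5\le\Gamma^{5m}$ terms, counting intermediate ones.

*The size of each term.* By (11),

$$|\psi_{K_0}\varphi_G\varphi_H|\le\Theta^3a^{|K_0|+|G|+|H|}.$$

Each expansion step thus introduces an error of at most $4\Theta^5a^m$. A final term with $S=T$ vanishes. Any other final term has $|K_0|+|G|+|H|>m/\Delta$ by (14), so its absolute value is at most $\Theta^5a^{m/\Delta}$.

Adding $|\mu-M(\rho)|\le\Theta a^m$, we conclude that

$$|M(y)-\mu|\le5\,\Gamma^{5m}\Theta^5a^{m/\Delta}=5\cdot2^{-5m}\le2^{-m-1}.\qquad∎$$

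### 4.4 Runtime and total error

*Proof of Theorem 1.* The coefficients of the program involve at most $\Gamma^m$ sets $K$, each with at most $m$ blocks. By inclusion–exclusion,

$$f_K=\sum_{\Lambda\subseteq K}(-1)^{|K\setminus\Lambda|}\,\Xi_\Lambda .$$

By the proof of Lemma 3(b), we can tabulate $\Xi_\Lambda$ by evolving a density matrix on at most $L^Dm$ qubits. A gate crossing the boundary of $\Lambda$ acts on a fresh maximally mixed qubit, which is then discarded. All required $\varphi_K$ and $\psi_K$ can therefore be computed to $O(m)$ bits in time $\mathrm{poly}(d)\,2^{O(L^Dm)}$. The family $\mathcal F$ can be listed in $2^{O(m)}$ steps by growing connected sets one block at a time.

Round the coefficients so that $M$ and each $\mathrm{Res}_{S,u}$ change by at most $\Theta a^m$ on $[0,\Theta]^{\mathcal F}$. This requires $O(m)$ bits. The rounded program has size $2^{O(m)}$ and can be solved deterministically in time $2^{O(m)}$ [21].

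When (11) holds, $\rho$ is feasible for the rounded program, and every feasible point satisfies the hypothesis of Lemma 8. Since $\Theta a^m\le2^{-m-1}$, we then have $|\hat\mu-\mu|\le2^{-m}$. Together with Lemma 7, this gives

$$\mathbb E_{\mathbb P}|\hat\mu-\mu|\le2^{1-m}. \tag{15}$$

For fixed $U$, couple the algorithm bit by bit to an exact sampler. The probability that they first disagree at bit $i$ is at most $\mathbb E_{z\sim p_U}|\hat\mu-\mu|$, evaluated for that bit. Summing over $i$ and averaging over $U$ gives

$$\mathbb E_U\,\mathrm{TV}(p_U,q_U)\le n\,2^{1-m}.$$

Take $m=\lceil\log_2(2n/\epsilon)\rceil$. Since $L$ and $\Gamma$ depend only on $D$ and $r$, the runtime is as claimed. ∎

## 5 Two consequences for the output distribution

### 5.1 Decay of conditional mutual information

*Proof of Theorem 2(a).* By the chain rule, it suffices to treat $X=\{i\}$ with arbitrary $Y$. The bound is trivial for $\ell<2L$, so assume $m:=\lfloor\ell/(2L)\rfloor\ge1$.

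Let $\mu$ and $\mu'$ be the conditional probabilities of $z_i=1$ given $(U,z_{Y\cup W})$ and $(U,z_Y)$, respectively. The estimate $\hat\mu$ of $\mu$ uses only bits at distance less than $2mL\le\ell$ from $i$. It is therefore a function of $(U,z_Y)$.

Since $\mu'=\mathbb E_{\mathbb P}[\mu\mid U,z_Y]$, Jensen's inequality and (15) give $\mathbb E_{\mathbb P}|\mu'-\hat\mu|\le2^{1-m}$. Hence $\mathbb E_{\mathbb P}|\mu-\mu'|\le2^{2-m}$.

The binary entropy satisfies $|H_2(p)-H_2(q)|\le H_2(|p-q|)\le2\sqrt{|p-q|}$. Thus

$$\mathbb E_U\,I(z_i:z_W\mid z_Y)=\mathbb E_{\mathbb P}\big[H_2(\mu')-H_2(\mu)\big]\le4\cdot2^{-m/2}\le6\cdot2^{-\ell/(4L)}.\qquad∎$$

### 5.2 Logarithmic effective depth

*Proof of Theorem 2(b).* Number the qubits $1,\dots,n$. Completely depolarize qubits $1,\dots,i$ just before gate layer $d-\tau+1$, and let $\Xi^{(i)}_\Lambda$ be the resulting version of $\Xi_\Lambda$. This removes the paths that occupy any of these $i$ locations, and Lemma 3 continues to hold. The cases $i=0$ and $i=n$ describe $p_U$ and $p_U^{(\tau)}$.

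Let $v$ be the block containing $i$. Let $g_K$ be the part of $f_K$ from paths that occupy location $i$ but none of the locations $1,\dots,i-1$. Then

$$\Xi^{(i-1)}_{\mathcal B}-\Xi^{(i)}_{\mathcal B}=\sum_{K\ni v}g_K\,\Xi^{(i-1)}_{\mathcal B\setminus\overline K}.$$

Orthogonality gives $\|g_K\|^2\le\|f_K\|^2\le\alpha^{2|K|}$. Every path contributing to $g_K$ has at least $\tau-1$ passes, so (6) also gives $\|g_K\|^2\le e^{|K|-\nu(\tau-1)/2}$. Taking the geometric mean,

$$\|g_K\|\le(e\alpha^2)^{|K|/4}\,e^{-\nu(\tau-1)/8}.$$

By Lemma 3(b) and (c),

$$\mathbb E_{\mathbb Q}\big|\Xi^{(i-1)}_{\mathcal B}-\Xi^{(i)}_{\mathcal B}\big|\le\sum_{K\ni v}\|g_K\|\le e^{-\nu(\tau-1)/8}\sum_{k\ge1}\big(e^{5/4}\Delta\sqrt\alpha\big)^k\le e^{-\nu(\tau-1)/8}.$$

Summing over $i$ bounds the mean distance between the two distributions of $x$. The classical channels $x\to z$ cannot increase it. ∎

## 6 Conclusion

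Weak relaxation keeps the output of a random circuit far from uniform at every depth, and specially designed circuits can use it as a source of fresh qubits. We have shown that it nevertheless does not protect random circuit sampling on a lattice. Once each qubit has accumulated a sufficiently large constant amount of dissipation, a classical computer can sample in polynomial time. No assumption of anticoncentration or of correlation decay is needed.

### 6.1 Outlook

Several cases remain open. Our constant $\beta_0$ is extremely small and the degree of the polynomial is very large, so the theorem is not a practical attack. In two dimensions, amplitude damping with $\beta_0<\gamma<0.929$ is covered neither here nor by [8]. The proof also does not treat depths below $C_0/\nu$, or the fixed entangling gates used in most experiments.

Finally, Lemmas 4 and 5 hold for any connectivity, but the passage to blocks uses the lattice. Whether weak constant non-unital noise permits efficient sampling with all-to-all connectivity is a natural next question.
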